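\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wk}{\rightharpoonup}

\title{A short proof of the central limit theorem\\ for the multilevel Monte Carlo Euler method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben Alaya and Kebaier [\emph{Ann. Appl. Probab.} \textbf{25} (2015) 211--234] proved a central limit theorem for the multilevel Monte Carlo Euler method. They identified its variance through a stable limit theorem for the error between two consecutive levels. We give a short proof that uses no limit theorem for processes. The variance is obtained from It\^o's formula and from the fact that integration preserves weak convergence in $L^2$. The proof covers the whole statement, and requires the coefficients to be differentiable only almost everywhere along the solution. The stable limit theorem can also be recovered from the same computation.

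\medskip\noindent
\emph{AMS subject classifications.} 60F05, 65C05, 60H35.\\
\emph{Key words.} Central limit theorem, multilevel Monte Carlo methods, Euler scheme, weak convergence in $L^2$.
\end{abstract}

\section{Introduction}

Pricing an option often amounts to evaluating $\E f(X_T)$ for a diffusion $X$ and a payoff $f$. The simplest method replaces $X$ by its Euler scheme $X^n$ with step $T/n$ and averages $N$ independent copies of $f(X^n_T)$. The sampling error is of order $N^{-1/2}$, and there is a bias
\[
\varepsilon_n:=\E f(X^n_T)-\E f(X_T).
\]
For smooth data, Talay and Tubaro \cite{TT} show that the bias is of order $1/n$, and Kebaier \cite{Keb} shows that slower rates $n^{-\alpha}$, $1/2\le\alpha<1$, also occur. Balancing the two errors costs about $n^{2\alpha+1}$ operations (see Duffie and Glynn \cite{DG}).

Kebaier \cite{Keb} lowers this cost by combining two step sizes. Giles \cite{Gil} uses a geometric sequence of step sizes (see also Heinrich \cite{Hei}) and reaches a cost of order $n^{2\alpha}(\log n)^2$. Ben Alaya and Kebaier \cite[Theorem 4]{BK} then prove that Giles' estimator $Q_n$ satisfies
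\[
n^\alpha\bigl(Q_n-\E f(X_T)\bigr)\Rightarrow
\mathcal N\bigl(C_f(T,\alpha),\,\widetilde\Var(\nabla f(X_T)\cdot U_T)\bigr).
\]
Here $C_f(T,\alpha)=\lim n^\alpha\varepsilon_n$, and $U$ is the limiting error process of Kurtz and Protter \cite{KP} and Jacod and Protter \cite{JP}.

Since $Q_n$ is a sum of independent terms, the difficulty lies in finding the asymptotic variance of one level. In \cite{BK}, it is deduced from the stable convergence of the normalized process $X^{mn}-X^n$. That convergence rests on Jacod's theorem \cite{Jac} and on the limit theory of stochastic integrals and equations in \cite{JP}. The extensions by Dereich and Li \cite{DL}, Guo, Guo and Wang \cite{GGW} and Liu, Hu and Gao \cite{LHG} also go through a limit law for the two-level error. The abstract central limit theorems leave this step aside. In the regime of the Euler scheme, Giorgi, Lemaire and Pag\`es \cite{GLP} take the convergence of the rescaled second moments as a hypothesis, while Hoel and Krumscheid \cite{HK} normalize by the exact standard deviation of the estimator.

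In this paper we compute the variance directly. Let $Z$ be the first variation process of $X$, and let $M^n$ be the normalized two-level error multiplied by $Z^{-1}$. The variance is essentially the expectation of $M^n_T(M^n_T)^\top$ against a \emph{fixed} square integrable random matrix. So it suffices to find the weak limit of $M^n_T(M^n_T)^\top$ in $L^2(\Omega)$. Integrals are bounded linear operators, so this limit can be taken term by term in It\^o's formula, and each integrand is handled by one conditioning. Apart from It\^o calculus, the proof uses only the strong rate $n^{-1/2}$ of the Euler scheme and Lyapunov's theorem.

Several ingredients come from earlier work. Variation of constants and the Toeplitz argument are used in \cite{BK}. The averaging of normalized Brownian increments goes back to Rootz\'en \cite{Roo}. Weak continuity of the It\^o integral is a standard tool for stochastic evolution equations (see Krylov and Rozovskii \cite{KR}). We apply Lyapunov's theorem to individual samples, as is done with Lindeberg's theorem in \cite{HK}. What appears to be new is the use of weak $L^2$ limits in place of the limit law of the error.

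Section~\ref{sec2} fixes the notation and recalls the classical facts we need. The central limit theorem is proved in Sections~\ref{sec-var} and~\ref{sec-clt}. Section~\ref{sec-stable}, which is not needed for that proof, recovers the stable convergence.

\section{General framework}\label{sec2}

\subsection{Preliminaries}

Let $W$ be a $q$-dimensional Brownian motion on $(\Omega,\F,(\F_t),\PP)$, and put $Y^0_t=t$ and $Y^j=W^j$ for $1\le j\le q$. Processes are progressively measurable and indexed by $[0,T]$. We write $\eta_n(t)=\lfloor nt/T\rfloor T/n$.

A sequence of random variables is $O(1)$ if it is bounded in $L^p(\Omega)$ for every $p<\infty$, and $o(1)$ if it tends to zero in all these spaces. For processes we use the same notation with $L^p(\Omega\times[0,T])$. By H\"older's inequality, $O(1)O(1)=O(1)$ and $O(1)o(1)=o(1)$, and an $O(1)$ sequence that tends to zero in measure is $o(1)$.

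Call a sequence of processes $(P^n)$ \emph{regular} if $P^n_0$ is a fixed constant and $dP^n=\sum_{j=0}^qO(1)\,dY^j$. The Burkholder--Davis--Gundy and H\"older inequalities then give
\begin{equation}\label{reg}
\sup_n\E|P^n_t-P^n_s|^p\le C_p|t-s|^{p/2-1},\qquad p>2 .
\end{equation}
In particular $P^n$ and $P^n_T$ are $O(1)$, while $P^n-P^n_{\eta_n}$ and $P^n-P^n_{\eta_{mn}}$ are $o(1)$ for any integer $m\ge1$.

Let $\HH$ be the Hilbert space of real progressive processes in $L^2(\Omega\times[0,T])$. Bounded continuous adapted processes are dense in $\HH$ (truncate, then average over $[t-\epsilon,t]$). The symbol $\wk$ denotes weak convergence in $\HH$ or in $L^2(\Omega)$, entry by entry for vectors and matrices. Each map $K\mapsto\int_0^TK\,dY^j$ is linear and bounded from $\HH$ to $L^2(\Omega)$. Hence
\begin{equation}\label{weak}
K^n\wk K\quad\Longrightarrow\quad
\int_0^T\bigl(K^n+o(1)\bigr)\,dY^j\wk\int_0^TK\,dY^j,\qquad 0\le j\le q .
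\end{equation}

We consider functions $g$ on $\R^d$ such that, for some $C,\kappa>0$,
\begin{equation}\label{Hg}\tag{$\mathcal H_g$}
|g(x)-g(y)|\le C(1+|x|^\kappa+|y|^\kappa)|x-y|,\qquad x,y\in\R^d,
\end{equation}
and we set $\nabla g=0$ where $g$ is not differentiable. The following form of Taylor's formula serves both for the coefficients and for the payoff.

\begin{lemma}\label{taylor}
Let $x,x_n,x_n'$ be random variables, or processes, and let $c_n\to\infty$. Assume that $x$, $c_n(x_n-x)$ and $c_n(x_n'-x)$ are $O(1)$. If $g$ satisfies \eqref{Hg} and is differentiable at $x$ almost everywhere, then $\nabla g(x)=O(1)$ and
\[
c_n\bigl(g(x_n)-g(x_n')\bigr)=\nabla g(x)\,c_n(x_n-x'_n)+o(1).
\]
\end{lemma}

\begin{proof}
By subtraction we may take $x_n'=x$. Write $g(x_n)-g(x)-\nabla g(x)(x_n-x)=r_n|x_n-x|$, with $r_n=0$ where $x_n=x$. Since $x_n\to x$ in measure, $r_n\to0$ in measure. By \eqref{Hg}, both $|\nabla g(x)|$ and $|r_n|$ are at most a constant times $1+|x|^\kappa+|x_n|^\kappa=O(1)$. Thus $r_n=o(1)$, and so $r_nc_n|x_n-x|=o(1)$.
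\end{proof}

Finally, we recall Lyapunov's theorem \cite[Theorem 27.3]{Bil}. The case $v=0$ follows from Chebyshev's inequality, with $\mathcal N(a,0)$ the point mass at $a$.

\begin{theorem}\label{lyap}
For each $n$, let $(\zeta_{n,k})_k$ be a finite family of independent centered random variables. If $\sum_k\E\zeta_{n,k}^2\to v<\infty$ and $\sum_k\E\zeta_{n,k}^4\to0$, then $\sum_k\zeta_{n,k}\Rightarrow\mathcal N(0,v)$.
\end{theorem}

\subsection{The Euler scheme}

Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times q}$. Put $\varphi_0=b$ and let $\varphi_1,\dots,\varphi_q$ be the columns of $\sigma$. The diffusion and its Euler scheme start from the same point of $\R^d$ and solve
\[
dX_t=\sum_{j=0}^q\varphi_j(X_t)\,dY^j_t,\qquad
dX^n_t=\sum_{j=0}^q\varphi_j(X^n_{\eta_n(t)})\,dY^j_t .
\]
Our assumption on the coefficients is
\begin{equation}\label{Hb}\tag{$\mathcal H_{b,\sigma}$}
\text{$b$ and $\sigma$ are globally Lipschitz, and differentiable at $X_t(\omega)$ for a.e.\ $(\omega,t)$.}
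\end{equation}
It holds in the setting of \cite[Theorem 4]{BK}, where $b$ and $\sigma$ are globally Lipschitz and $\mathcal C^1$. The Lipschitz condition alone gives the classical estimates (see Bouleau and L\'epingle \cite{BL}): for every $p<\infty$,
\begin{equation}\label{P}\tag{$\mathcal P$}
\Bigl\|\sup_t|X_t|\Bigr\|_p<\infty,\qquad
\|X_t-X_s\|_p\le K_p|t-s|^{1/2},\qquad
\Bigl\|\sup_t|X^n_t-X_t|\Bigr\|_p\le\frac{K_p}{\sqrt n}.
\end{equation}

Let $A_j=\nabla\varphi_j(X)$, a bounded $d\times d$ matrix process. Define $Z$ and $Z^{-1}$, both starting from $I_d$, by
\begin{equation}\label{Z}
dZ=\sum_{j=0}^qA_jZ\,dY^j,\qquad
dZ^{-1}=Z^{-1}\Bigl(\sum_{j=1}^qA_j^2\,dt-\sum_{j=0}^qA_j\,dY^j\Bigr).
\end{equation}
It\^o's formula shows that $Z^{-1}Z=I_d$. The equations are linear with bounded coefficients, so $\sup_t|Z_t|$ and $\sup_t|Z_t^{-1}|$ have moments of all orders. The $d\times q$ matrix processes
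\[
H_j=Z^{-1}A_j\sigma(X)\quad(1\le j\le q),\qquad
H_0=Z^{-1}\Bigl(A_0-\sum_{j=1}^qA_j^2\Bigr)\sigma(X)
\]
are therefore $O(1)$.

On an extension of the probability space, let $B^1,\dots,B^q$ be independent $q$-dimensional Brownian motions, independent of $\F$. We write $\widetilde\E$ and $\widetilde\Var$ for expectation and variance there, and set
\[
U_t=\frac1{\sqrt2}\,Z_t\sum_{j=1}^q\int_0^tH_j\,dB^j,\qquad
\Gamma=\frac12\sum_{j=1}^q\int_0^TH_jH_j^\top\,ds .
\]
This is the process $U$ of \cite{BK}, whose $H^{i,j}$ is the $i$th column of $H_j$. Given $\F$, the vector $Z_T^{-1}U_T$ is centered Gaussian with covariance $\Gamma$.

Our assumption on the payoff $f:\R^d\to\R$ is that of \cite{BK}:
\begin{equation}\label{Hf}\tag{$\mathcal H_f$}
\text{$f$ satisfies \eqref{Hg} and is almost surely differentiable at $X_T$.}
\end{equation}
The vector $G=Z_T^\top\nabla f(X_T)$ then has moments of all orders, and conditioning on $\F$ gives
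\begin{equation}\label{v}
v:=\widetilde\Var\bigl(\nabla f(X_T)\cdot U_T\bigr)=\E\bigl[G^\top\Gamma G\bigr].
\end{equation}

\section{The multilevel Monte Carlo Euler method}

Fix an integer $m\ge2$. For $n=m^L$, the multilevel estimator is
\begin{equation}\label{Q}
Q_n=\frac1{N_0}\sum_{k=1}^{N_0}f(X^1_{T,k})
+\sum_{\ell=1}^L\frac1{N_\ell}\sum_{k=1}^{N_\ell}
\Bigl(f(X^{\ell,m^\ell}_{T,k})-f(X^{\ell,m^{\ell-1}}_{T,k})\Bigr).
\end{equation}
The $X^1_{T,k}$ are copies of $X^1_T$, and the pairs at level $\ell$ are copies of $(X_T^{m^\ell},X_T^{m^{\ell-1}})$. The summands for different $(\ell,k)$ are independent. The means telescope, so $\E Q_n=\E f(X^n_T)$.

\subsection{The variance on two consecutive levels}\label{sec-var}

In this subsection $n$ is any positive integer, and
\[
c_n=\sqrt{\frac{mn}{(m-1)T}},\qquad
V^n=c_n(X^{mn}-X^n),\qquad
F^n=c_n\bigl(f(X^{mn}_T)-f(X^n_T)\bigr).
\]

\begin{proposition}\label{prop}
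Under \eqref{Hb} and \eqref{Hf}, we have $F^n=O(1)$, $\E F^n\to0$ and $\E(F^n)^2\to v$.
\end{proposition}

To lighten the notation we omit the index $n$, and write
\[
\eta=\eta_n,\qquad\eta'=\eta_{mn},\qquad M=Z^{-1}V,\qquad\xi=c_n(W_{\eta'}-W_\eta).
\]
The vector $\xi_s$ is independent of $\F_{\eta(s)}$ and is centered Gaussian with covariance $c_n^2(\eta'(s)-\eta(s))I_q$. On each interval $[t_k,t_{k+1})$, where $t_k=kT/n$, the factor $c_n^2(\eta'-\eta)$ takes the values $0,\frac1{m-1},\dots,1$ for equal lengths of time. Thus
\begin{equation}\label{xi}
\xi=O(1),\qquad\E\xi_s=0,\qquad
\int_{t_k}^{t_{k+1}}\E\bigl[\xi_s\xi_s^\top-\tfrac12I_q\bigr]\,ds=0 .
\end{equation}
The next lemma, proved at the end of the subsection, says that $\xi$ and $\xi\xi^\top$ may be replaced by their averages in weak limits.

\begin{lemma}\label{aver}
Let $P=P^n$ be a real regular sequence, and let $H$ be a real $O(1)$ process that does not depend on $n$. Then
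\[
HP\,\xi\wk0\qquad\text{and}\qquad HP\,\bigl(\xi\xi^\top-\tfrac12I_q\bigr)\wk0 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1: the equation for $M$.}
We have $dV=\sum_{j=0}^q\Delta_j\,dY^j$, where, by \eqref{P} and Lemma~\ref{taylor} with $x=X$,
\[
\Delta_j:=c_n\bigl(\varphi_j(X^{mn}_{\eta'})-\varphi_j(X^n_\eta)\bigr)
=A_j\,c_n(X^{mn}_{\eta'}-X^n_\eta)+o(1).
\]
In particular $\Delta_j=O(1)$, so $V$ is regular and $V_{\eta'}=V+o(1)$. The coefficients of $X^n$ are frozen between the times $\eta$ and $\eta'$. Hence
\begin{align*}
c_n(X^{mn}_{\eta'}-X^n_\eta)
&=V_{\eta'}+c_n(\eta'-\eta)\,b(X^n_\eta)+\sigma(X^n_\eta)\,\xi\\
&=V+\sigma(X)\,\xi+o(1).
\end{align*}
Therefore $R_j:=\Delta_j-A_jV=A_j\sigma(X)\xi+o(1)$. Apply It\^o's product rule to $Z^{-1}V$, using \eqref{Z} and $dV=\sum_j(A_jV+R_j)\,dY^j$. The terms $A_jV$ and $A_j^2V$ cancel, which leaves
\begin{equation}\label{M}
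dM=Z^{-1}\Bigl(\sum_{j=0}^qR_j\,dY^j-\sum_{j=1}^qA_jR_j\,dt\Bigr)
=\sum_{j=0}^q\bigl(H_j\xi+o(1)\bigr)\,dY^j,\qquad M_0=0 .
\end{equation}
So $M$ is regular too.

\smallskip\noindent
\emph{Step 2: weak limits.}
By \eqref{M} and It\^o's formula,
\[
M_TM_T^\top=\sum_{j=0}^q\int_0^T\bigl(H_j\xi M^\top+M\xi^\top H_j^\top+o(1)\bigr)\,dY^j
+\sum_{j=1}^q\int_0^T\bigl(H_j\xi\xi^\top H_j^\top+o(1)\bigr)\,ds .
\]
Lemma~\ref{aver}, with $P$ equal to $1$ or to a coordinate of $M$, gives
\[
H_j\xi\wk0,\qquad H_j\xi M^\top\wk0,\qquad H_j\xi\xi^\top H_j^\top\wk\tfrac12H_jH_j^\top .
\]
By \eqref{weak}, it follows that
\begin{equation}\label{limits}
M_T\wk0\qquad\text{and}\qquad M_TM_T^\top\wk\Gamma\qquad\text{in }L^2(\Omega).
\end{equation}

\smallskip\noindent
\emph{Step 3: the payoff.}
By \eqref{P} and Lemma~\ref{taylor} with $x=X_T$,
\[
F^n=\nabla f(X_T)\cdot V_T+o(1)=G\cdot M_T+o(1).
\]
Hence $F^n=O(1)$. The entries of $G$ and $GG^\top$ lie in $L^2(\Omega)$ and do not depend on $n$. Testing \eqref{limits} against them yields $\E F^n\to0$ and $\E(F^n)^2\to\E[G^\top\Gamma G]$, which equals $v$ by \eqref{v}.
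\end{proof}

\begin{proof}[Proof of Lemma \ref{aver}]
Let $\zeta$ be an entry of $\xi$ or of $\xi\xi^\top-\frac12I_q$, and let $K$ be a bounded continuous adapted process. We have $K-K_\eta=o(1)$ by dominated convergence, so $KP=K_\eta P_\eta+o(1)$. Since $\zeta_s$ is independent of $\F_{\eta(s)}$, relation \eqref{xi} gives
\[
\E\int_0^TKP\zeta\,ds
=\sum_{k=0}^{n-1}\E[K_{t_k}P_{t_k}]\int_{t_k}^{t_{k+1}}\E\zeta_s\,ds+o(1)=o(1).
\]
Such $K$ are dense in $\HH$ and $P\zeta$ is bounded in $\HH$, so $P\zeta\wk0$. For the same $K$ we have $KH\in\HH$, whence $\E\int_0^TKHP\zeta\,ds\to0$. As $HP\zeta$ is also bounded in $\HH$, we conclude that $HP\zeta\wk0$.
\end{proof}

\subsection{Central limit theorem}\label{sec-clt}

Let $(a_\ell)_{\ell\ge0}$ be positive weights and put $S_L=\sum_{\ell=1}^La_\ell$. As in \cite{BK}, assume that
\begin{equation}\label{W}\tag{$\mathcal W$}
S_L\to\infty\qquad\text{and}\qquad S_L^{-p/2}\sum_{\ell=1}^La_\ell^{p/2}\to0\quad\text{for some }p>2,
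\end{equation}
and take the sample sizes
\begin{equation}\label{N}
N_\ell=\frac{n^{2\alpha}(m-1)T}{m^\ell a_\ell}\,S_L,\qquad0\le\ell\le L,
\end{equation}
rounded up when they are not integers. The following statement contains \cite[Theorem 4]{BK}.

\begin{theorem}\label{clt}
Assume \eqref{Hb}, \eqref{Hf} and \eqref{W}, and suppose that $n^\alpha\varepsilon_n\to C_f(T,\alpha)$ for some $\alpha\in[1/2,1]$. With the sample sizes \eqref{N}, as $n=m^L\to\infty$,
\[
n^\alpha\bigl(Q_n-\E f(X_T)\bigr)\Rightarrow
\mathcal N\bigl(C_f(T,\alpha),\,\widetilde\Var(\nabla f(X_T)\cdot U_T)\bigr).
\]
\end{theorem}

\begin{proof}
Put $w_\ell=n^{2\alpha}(m-1)T/(m^\ell N_\ell)$ for $0\le\ell\le L$. Without rounding, $w_\ell=a_\ell/S_L$, and this tends to zero uniformly in $\ell\le L$ by \eqref{W}. Since $m^\ell\le n^{2\alpha}$, the right-hand side of \eqref{N} is at least $(m-1)TS_L/a_\ell$. So rounding changes $w_\ell$ only by a factor that tends to $1$ uniformly, and
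\begin{equation}\label{w}
\max_{0\le\ell\le L}w_\ell\to0,\qquad\sum_{\ell=0}^Lw_\ell\to1 .
\end{equation}

Let $D_{\ell,k}$ be the $k$th summand of level $\ell$ in \eqref{Q}, centered and multiplied by $\sqrt{m^\ell/((m-1)T)}$. Then
\[
n^\alpha\bigl(Q_n-\E f(X_T)\bigr)=n^\alpha\varepsilon_n+\sum_{\ell=0}^L\sum_{k=1}^{N_\ell}\sqrt{\frac{w_\ell}{N_\ell}}\,D_{\ell,k}.
\]
The variable $D_{0,k}$ has all moments, and for $\ell\ge1$ the law of $D_{\ell,k}$ is that of $F^{m^{\ell-1}}-\E F^{m^{\ell-1}}$. By Proposition~\ref{prop}, $\E D_{\ell,1}^2\to v$ and $C:=\sup_\ell\E D_{\ell,1}^4<\infty$. In view of \eqref{w} and the Toeplitz lemma, the second and fourth moments of the terms of the double sum add up to
\[
\sum_{\ell=0}^Lw_\ell\,\E D_{\ell,1}^2\to v
\qquad\text{and}\qquad
\sum_{\ell=0}^L\frac{w_\ell^2}{N_\ell}\,\E D_{\ell,1}^4\le C\max_\ell w_\ell\sum_{\ell=0}^Lw_\ell\to0 .
\]
Theorem~\ref{lyap} completes the proof.
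\end{proof}

\begin{remark}
The proof in \cite{BK} linearizes around intermediate points. This leads to matrices $Z^{mn,n}$ that depend on $n$ and must be shown to converge, and to six remainder terms. It then proves that several brackets converge in probability, in order to apply \cite{Jac}. Here the linearization is around $X$, so $Z$ is fixed and one Taylor lemma controls the remainders. The integrals against $\xi$ are not estimated, since they vanish in the weak limit. The bracket computations reduce to the mean value in \eqref{xi}.
\end{remark}

\begin{remark}
By Rademacher's theorem, \eqref{Hb} holds for all globally Lipschitz coefficients as soon as $X_t$ has a density for almost every $t$. Protter, Qiu and San Mart\'in \cite{PQS} used differentiability along the solution in this way, in dimension one, for the limit law of $\sqrt n(X^n-X)$.
\end{remark}

\subsection{Stable convergence}\label{sec-stable}

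We now show that equation \eqref{M} and Lemma~\ref{aver} also give \cite[Theorem 3]{BK}. Stable convergence of $V^n$ to $U$ means that $\E[\Theta h(V^n)]\to\widetilde\E[\Theta h(U)]$ for every bounded $\F$-measurable $\Theta$ and every bounded continuous $h$ on $C([0,T],\R^d)$. Its link with weak convergence of complex exponentials is classical (see Aldous and Eagleson \cite{AE}), as is the stopped exponential used below.

\begin{theorem}
If $b$ and $\sigma$ are $\mathcal C^1$ with linear growth, then $V^n$ converges stably to $U$.
\end{theorem}

\begin{proof}
Suppose first that $b$ and $\sigma$ are also globally Lipschitz. Fix $r>0$ and a deterministic step function $u:[0,T]\to\R^d$, and set
\[
J_t=\int_0^tu\cdot dM,\qquad
\Lambda_t=\frac12\sum_{j=1}^q\int_0^t|H_j^\top u|^2ds,\qquad
\tau=T\wedge\inf\{t:\Lambda_t\ge r\}.
\]
The process $\Phi_t=\exp(\mathrm iJ_{t\wedge\tau}+\frac12\Lambda_{t\wedge\tau})$ is bounded by $e^{r/2}$. With $h_j=\mathbf 1_{[0,\tau]}H_j^\top u$, It\^o's formula and \eqref{M} give
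\[
d\Phi=\mathrm i\sum_{j=0}^q\bigl(\Phi\,h_j\cdot\xi+o(1)\bigr)\,dY^j
-\frac12\sum_{j=1}^q\Bigl(\Phi\,h_j^\top\bigl(\xi\xi^\top-\tfrac12I_q\bigr)h_j+o(1)\Bigr)\,dt .
\]
The real and imaginary parts of $\Phi$ are therefore regular, and Lemma~\ref{aver} and \eqref{weak} yield $\Phi_T\wk1$. Test this against $\Theta e^{-\Lambda_T/2}\mathbf 1_{\{\Lambda_T<r\}}$ and then let $r\to\infty$. We obtain
\[
\E\bigl[\Theta e^{\mathrm iJ_T}\bigr]\to\E\bigl[\Theta e^{-\Lambda_T/2}\bigr]
=\widetilde\E\Bigl[\Theta\exp\Bigl(\mathrm i\int_0^Tu\cdot d(Z^{-1}U)\Bigr)\Bigr].
\]
For $\Theta\ge0$ with mean $1$, this is the convergence of the finite-dimensional laws of $M$ to those of $Z^{-1}U$ under the measure with density $\Theta$. Tightness follows from \eqref{reg} with $p=6$ and Kolmogorov's criterion. Thus $M$ converges stably to $Z^{-1}U$. Stable convergence holds jointly with any fixed $\F$-measurable variable \cite[Lemma 2.1]{JP}, so $V=ZM$ converges stably to $U$.

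In general, multiply $b$ and $\sigma$ by a smooth compactly supported function equal to $1$ on the ball of radius $\rho+1$. The new coefficients are $\mathcal C^1$ and globally Lipschitz. On the event $\{\sup_t|X_t|<\rho\}$, the processes $X$ and $U$ are unchanged. On this event $V^n$ is unchanged too, provided both new Euler schemes stay within distance $1$ of the new diffusion. By \eqref{P}, the probability of the latter tends to $1$. It remains to let $n\to\infty$ and then $\rho\to\infty$.
\end{proof}

\section{Conclusion}

The central limit theorem for the multilevel Euler estimator depends on the two-level error only through a moment bound and the limits of two moments. These limits can be read off It\^o's formula once the normalized Brownian increment $\xi$ and its square are replaced by their weak limits $0$ and $\frac12I_q$. The law of the limiting error process is not needed, although the same averaging lemma determines it.

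\end{document}
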